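\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Soliton Tunnelling through High Barriers\\ in the Nonlinear Klein-Gordon Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The collision of a $\phi^6$ kink with a high barrier is studied rigorously in the two models of Saadatmand and Javidan, which have the same static energy. For a Gaussian barrier of height $a\to\infty$, the threshold Lorentz factor for direct transmission is asymptotic to $\sqrt a$ in the first model. In the second (metric) model it is only of order $\sqrt{\log a}$. In that model a kink with a vanishing fraction of the static barrier energy reappears behind the barrier, and a kink-antikink pair is left behind. The transmitted kink keeps nearly its original shape and velocity for all later times. For another family of barriers, one fixed velocity is enough at every height.
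\end{abstract}

\section{Introduction}

Kinks of the nonlinear Klein-Gordon (NKG) equation describe domain walls, dislocations and fluxons. Real media are not homogeneous, so one needs to know which kinks get past a given obstacle. Saadatmand and Javidan \cite{SJ} compared two ways of coupling a $\phi^6$ kink to a potential $v(x)$. In model 1 the potential multiplies the self-interaction. In model 2 it enters through a background metric, following \cite{Ka2,Ja}. Their simulations with Gaussian barriers of moderate height showed nearly elastic scattering and similar critical velocities in the two models. They attributed the small difference to a larger effective mass in model 2.

Most work on this problem uses simulations or collective coordinates \cite{KFV,AZ,SJ2,GDK}. The usual finding is that a soliton passes when its energy exceeds that of a soliton resting on top of the barrier \cite{Ja,AZ}. Tunnelling caused by the finite size of a soliton was discussed by K\"albermann \cite{Ka1} and by Gonz\'alez, Bellor\'{\i}n and Guerrero \cite{GBG}. Rigorous results cover the critical velocity of a finite-dimensional reduction \cite{GGS}, static kinks under small changes of the coefficients \cite{AS}, and the motion of thin solitons on a fixed background over a bounded time \cite{St,Je,GJ}. Fast solitons of the Schr\"odinger equation are treated in \cite{HMZ,HM}. We know of no earlier proof of a transmission threshold for the field equations of \cite{SJ}.

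Here we determine the thresholds for $v=ae^{-bx^2}$ as $a\to\infty$. In the sense of Theorem 2, the critical velocities satisfy
\[
1-u_c\sim\frac1{2a}\quad\hbox{(model 1)},\qquad
1-u_c\asymp\frac1{\log a}\quad\hbox{(model 2)}.
\]
The energy rule is therefore asymptotically exact in model 1, while in model 2 it fails by an unbounded factor.

Section 2 recalls the kink. Section 3 describes the two models and follows the kink up to the barrier. The results are stated and the collision is analysed in section 4. Section 5 shows that the outgoing kink survives for all time, and the last section contains some remarks.

\section{The Nonlinear Klein-Gordon Kink}

After rescaling, the homogeneous equation of \cite{SJ} is
\begin{equation}
\phi_{tt}-\phi_{xx}+U'(\phi)=0,\qquad U(\phi)=\tfrac12\phi^2(1-\phi^2)^2 .
\end{equation}
The profile $K(s)=\sqrt{(1+\tanh s)/2}$ solves $K'=\sqrt{2U(K)}$. The soliton with velocity $u\in(0,1)$ is
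\begin{equation}\label{free}
K(\gamma(ut-x)),\qquad \gamma=(1-u^2)^{-1/2}.
\end{equation}
It has the vacuum $0$ ahead and the vacuum $1$ behind. The opposite orientation takes the same form after the substitution $\phi\to1-\phi$, which replaces $U$ by $U(1-\cdot)$ and $K(s)$ by $1-K(-s)$. Everything below holds for both orientations, and we call the incoming soliton a kink. In both cases $K$ and its derivatives reach their limits at least as fast as $e^{-|s|}$.

Put $W(\phi)=\int_0^\phi\sqrt{2U}$. The rest mass is $M=W(1)=\int K'^2=1/4$. The Bogomolny identity \cite{Bo} is
\begin{equation}\label{bog}
\int_{s_-}^{s_+}\Big(\tfrac12\phi_s^2+U\Big)ds
=\frac12\int_{s_-}^{s_+}\big(\phi_s-\sqrt{2U}\big)^2ds+W(\phi(s_+))-W(\phi(s_-)).
\end{equation}
It has the following standard consequence (compare \cite{HPW}).

\begin{lemma}\label{rigid}
Let $\int_J(\frac12\phi_s^2+U)\le M+\delta$ on an interval $J$. Suppose that $|\phi(s_-)|\le\delta$ and $|\phi(s_+)-1|\le\delta$ at two points $s_-<s_+$ of $J$. Then the $H^1(J)$ distance from $\phi$ to the translates of $K$ tends to zero with $\delta$, uniformly in $J$.
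\end{lemma}

\begin{proof}
Translate so that $s_-<0<s_+$ and $\phi(0)=K(0)$. By (\ref{bog}), $\phi_s-\sqrt{2U}\to0$ in $L^2(s_-,s_+)$. Since $\sqrt{2U}$ is locally Lipschitz, $s_\pm\to\pm\infty$ and $\phi\to K$ in $H^1(-L,L)$ for each $L$. The energy outside $(-L,L)$ is then small for large $L$. This keeps $\phi$ near $0$ on the left and near $1$ on the right, where the energy controls the $H^1$ distance to the vacuum.
\end{proof}

\section{Two Models for the Kink-potential System}

Write $n(x)=1+v(x)$.

\medskip\noindent\textbf{Model 1} is $\phi_{tt}-\phi_{xx}+nU'(\phi)=0$.

\medskip\noindent\textbf{Model 2} is $n\phi_{tt}-n^{-1}\phi_{xx}+U'(\phi)=0$. It was motivated in \cite{SJ} for weak potentials. We take it exactly as written there, for potentials of any height.

\medskip
With $\rho=1$ in model 1 and $\rho=n^2$ in model 2, the equation and its conserved energy are
\begin{equation}\label{eq}
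\rho\phi_{tt}-\phi_{xx}+nU'(\phi)=0,\qquad
E=\int\Big(\tfrac12\rho\phi_t^2+\tfrac12\phi_x^2+nU\Big)dx .
\end{equation}

Fix $b,\nu>0$. A smooth potential with $n\ge\nu$ is called \emph{admissible with constant} $\Lambda\ge1$ if
\begin{equation}\label{adm}
|v|+|v'|\le e^{-b(|x|-\Lambda)^2}\quad(|x|\ge\Lambda),\qquad
\int\big|n^{-1/2}(n^{-1/2})''\big|\,dx\le\Lambda .
\end{equation}
These conditions do not bound the height. We will use two examples.

The first is the Gaussian $v=ae^{-bx^2}$ with large $a$. Put $\sigma=v/n$ and $\lambda=n'/n=-2bx\sigma$. Integration by parts gives $\int|\lambda'|\le4b\int\sigma$. Moreover $|\lambda''|\le C(1+x^2)|\sigma'|$ and $\int x^2|\sigma'|=2\int|x|\sigma$. Hence, with $\Lambda=C\sqrt{\log a}$,
\begin{equation}\label{gauss}
\sup|\lambda|\le\int|\lambda'|\le\Lambda,\qquad \int|\lambda''|\le\Lambda^2 .
\end{equation}
We also have $n^{-1/2}(n^{-1/2})''=(\lambda^2/4-\lambda'/2)/n$ and $\int\lambda^2/n\le2\sup|\lambda|$. So the Gaussian is admissible with $\Lambda=C\sqrt{\log a}$ if $C$ is large.

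The second example is
\begin{equation}\label{lor}
v(x)=\frac{a\,e^{-bx^2}}{1+ax^2},\qquad a\ge1 .
\end{equation}
On $|x|\le1$, $n^{-1/2}$ is the product of $r=(x^2+1/a)^{1/2}$ and a function bounded in $C^2$ uniformly in $a$. Here $|r'|\le1$ and $0\le rr''\le1$. On $|x|\ge1$ the functions $v,v',v''$ are $O(e^{-bx^2})$. Thus (\ref{lor}) is admissible with $\Lambda$ \emph{independent of $a$}.

\medskip\noindent\textbf{Optical coordinates.} Define
\[
y=x+\int_{-\infty}^x(\sqrt\rho-1),\qquad \xi=t-y,\qquad \eta=t+y,\qquad k=\gamma(1+u).
\]
The variable $\xi$ is the delay behind a light signal, and $\gamma(ut-y)=\frac12(k\xi-\eta/k)$. The energy flux through a non-timelike curve, that is, a graph $t(y)$ with $|t'|\le1$, is
\begin{equation}\label{flux}
\int\Big(\sqrt\rho\,\phi_\xi^2+\frac{nU}{2\sqrt\rho}\Big)|d\xi|+\Big(\sqrt\rho\,\phi_\eta^2+\frac{nU}{2\sqrt\rho}\Big)|d\eta|\ \le\ E .
\end{equation}
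The energy weighted by a nonnegative nonincreasing function of $\xi$ cannot increase in time.

Put $\psi=\rho^{1/4}\phi$, $h=\partial_y\log\rho^{1/4}$ and $q=h_y+h^2$. In model 2 the Liouville transformation gives
\begin{equation}\label{liou}
4\phi_{\xi\eta}=2h\phi_y-n^{-1}U'(\phi),\qquad
4\psi_{\xi\eta}=-q\psi-n^{-1/2}U'(n^{-1/2}\psi).
\end{equation}
In this model $q\,dy=-n^{-1/2}(n^{-1/2})''dx$, so $\int|q|\,dy\le\Lambda$. Since $h_y\le|q|$ and $h(\pm\infty)=0$, we also have $|h|\le\Lambda$.

\medskip\noindent\textbf{The incoming kink.} As in \cite{SJ}, the kink is launched far from the barrier with the Cauchy data of (\ref{free}). The launch time $t_0$ is any time earlier than some $t_*(v,\gamma)<0$, and all estimates are uniform in $t_0$. The solution is smooth and global, because the energy bounds $|W(\phi)|$ and so gives $|\phi|^4\le C\gamma$.

We consider sequences of collisions with $\gamma\to\infty$, in which $v$ may vary. The symbol $o(1)$ refers to this limit, and the constants $c,C>0$ are uniform along the sequence. Set
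\[
\ell=\Lambda+\sqrt\gamma,\qquad \eta_0=-7\ell .
\]

\begin{lemma}\label{approach}
Let $v$ be admissible with $\Lambda=o(\gamma)$. In model 1 assume also that $\sup n\le\gamma^C$. Then $E=M\gamma+o(1)$, and the following hold.

(a) On $\eta=\eta_0$, $-1\le\xi\le\ell$, the field differs from $K(\frac12(k\xi-\eta_0/k))$ by $O(e^{-c\gamma})$ in $H^1$.

(b) In the region $\xi\le-1$, $t\ge-4\ell$, we have $|\psi|=O(e^{-c\gamma})$. The flux (\ref{flux}) through any non-timelike curve in this region, weighted by $e^{-\xi}$, is also $O(e^{-c\gamma})$.
\end{lemma}

\begin{proof}
The value of $E$ follows from the distant launch. Let $\zeta$ be a smooth cutoff equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\phi_0=\zeta(x+\ell)K(\gamma(ut-x))$, $w=\phi-\phi_0$ and
\[
\|w\|_*^2=\int(1+e^{-\xi})\big(\rho w_t^2+w_x^2+(nU''(0)+\rho)w^2\big)dx .
\]
Let $t\le-3\ell$. For $x\le t/2$ we have $|v|\le e^{-bx^2/9}$. For $x\ge t/2$ the kink and its derivatives are $O(e^{-c\gamma|t|})$. So the residual of $\phi_0$ in (\ref{eq}) is $O(e^{-c\sqrt\gamma|t|})$ in the weighted $L^2$ norm. The same bound holds for $\|w(t_0)\|_*$ if the launch is early enough.

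For $|w|\le1$,
\[
n\,|U'(\phi_0+w)-U'(\phi_0)-U''(0)w|\le Cn(\phi_0+|w|)|w| .
\]
In model 2 this is at most $C\sqrt\rho\,|w|$. The same is true in model 1 while $|w|\le1/\sup n$. The derivative of the weight has the favourable sign, so
\[
\frac d{dt}\|w\|_*\le C\|w\|_*+Ce^{-c\sqrt\gamma|t|}.
\]
A continuity argument gives $\|w\|_*\le Ce^{-c\sqrt\gamma|t|}$ up to $t=-3\ell$. The same energy identity bounds the flux of $w$ through the segment in (a), on which $y-x$ is exponentially small. This proves (a).

At $t=-4\ell$ the kink is centred at $\xi=o(1)$. The weighted energy in $\xi\le-1$ is therefore $O(e^{-c\gamma})$ at that time, which gives the flux bound in (b). The quantity $D=\int_{\xi\le-1}e^{-\xi}\psi^2dy$ is also $O(e^{-c\gamma})$ at that time. It satisfies $D'\le-D+Ce^{-c\gamma}\sqrt D$, so it stays exponentially small. The energy controls $\psi_y-h\psi$ in $L^2(dy)$, and $|h|\le\Lambda$. Sobolev's inequality now bounds $\psi$.
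\end{proof}

\section{Interaction with a High Barrier}

Given an event $(\xi_1,\eta_1)$ behind the barrier, define coordinates moving with velocity $u$ by
\[
\tau-z=k(\xi-\xi_1),\qquad \tau+z=(\eta-\eta_1)/k .
\]
The kink is called \emph{transmitted} if there are such events, with $x\ge\ell$ and $\xi_1$ bounded, for which the following holds. For each $\eps>0$ there is $T$, depending only on $\eps$, such that all late members of the sequence satisfy
\begin{equation}\label{trans}
\big\|(\phi,\phi_\tau)(\tau,\cdot)-\big(K(Y(\tau)-\cdot),0\big)\big\|_{(H^1\times L^2)(z\ge-\tau/2)}\le\eps
\qquad\hbox{for all }\tau\ge T,
\end{equation}
with some centre $|Y(\tau)|\le\eps\tau$. Thus a kink with nearly the original shape, velocity and energy leaves the barrier and travels on for ever.

The light ray $\xi=d$ reaches the top of the barrier at $t=y(0)+d$. The kink is called \emph{reflected} if, for every fixed $d>0$, the energy in $x\ge0$ at this time is $o(E)$. For a transmitted kink this energy is $(1-o(1))E$ when $d$ is large, so the two cases exclude each other.

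\begin{theorem}\label{t1}
In model 2, let $v$ be admissible with constant $\Lambda$. If $\gamma/\Lambda\to\infty$, the kink is transmitted. Consequently, for each $\eps>0$ there is $C_\eps=C(\eps,b,\nu)$ such that (\ref{trans}) holds whenever $\gamma\ge C_\eps\Lambda$, whatever the height of $v$.
\end{theorem}

\begin{theorem}\label{t2}
Let $v=ae^{-bx^2}$ with $a\to\infty$, and fix $\kappa>0$.

(i) In model 2 the kink is transmitted if $\gamma/\sqrt{\log a}\to\infty$. It is reflected if $\gamma/\sqrt{\log a}\to0$ and $\gamma\ge(\log a)^{1/4}$.

(ii) In model 1 the kink is transmitted if $\liminf\gamma/\sqrt a>1$. It is reflected if $\limsup\gamma/\sqrt a<1$ and $\gamma\ge a^\kappa$.
\end{theorem}

For instance, a kink with $\gamma=a^{1/4}$ is reflected in model 1 and transmitted in model 2. It does not have the energy to climb the barrier, and the topological charge is accounted for as follows.

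\begin{corollary}
In model 2, let $v$ be the Gaussian with $\sqrt{\log a}\ll\gamma\ll\sqrt a$, or the barrier (\ref{lor}) with a fixed large $\gamma$ and $a\to\infty$. Then $\sup_{t\ge t_0}|\phi(t,0)|\to0$. At all late times the field takes, from left to right, values close to $1,0,1,0$. In this sense the outgoing kink is accompanied by an antikink in $x>0$ and a kink in $x<0$.
\end{corollary}

\begin{proof}
For large $a$ we have $n\ge a/3$ on $|x|\le a^{-1/2}$. With $s=\sqrt a\,x$ this gives
\[
\int_{-1}^1\Big(\tfrac12\phi_s^2+\tfrac13U\Big)ds\le E/\sqrt a\to0 .
\]
So $\phi(t,0)$ is always within $o(1)$ of a vacuum, and by continuity this vacuum is $0$. The field tends to $1$ at $x=-\infty$ and to $0$ at $x=+\infty$. By (\ref{trans}) it is close to $1$ on the timelike ray $z=-\tau/2$ for large $\tau$.
\end{proof}

Both transmission proofs end by applying the next statement, which is proved in section 5.

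\begin{proposition}\label{survive}
Assume the hypotheses of Lemma \ref{approach}. Let the events $(\xi_1,\eta_1)$ lie in $x\ge2\ell-C$, with $\xi_1$ bounded and $k(\xi_1+1)\to\infty$. Put $s=k(\xi-\xi_1)/2$. Suppose that for every $L$,
\[
\phi(\xi,\eta_1)-K(s)\to0\quad\hbox{in }H^1(ds)\hbox{ on }\{\xi\ge-1,\ s\le L\}.
\]
Then the kink is transmitted.
\end{proposition}

\subsection*{Model 2: transmission}

Inside the barrier the front travels as a small, almost linear wave. The optical length $\int n\,dx$ can be huge. However, the nonlinear term in (\ref{liou}) has size $|\psi|/n$, and $\int dy/n$ is only the geometric width.

Take $\xi_1=0$, $\eta_1=2y(2\ell)$ and $s=k\xi/2$. Fix $L$ and consider the rectangle $-1\le\xi\le2L/k$, $\eta_0\le\eta\le\eta_1$. It lies in $|x|\le4\ell$. Choose $\vartheta\in(0,1)$ so small that the errors in Lemma \ref{approach} are $O(\gamma^{-1}e^{\vartheta s})$ on the rectangle. Put $K_0=K(s-\eta_0/2k)$. Since $\eta_0/k\to0$, we have $K_0\le C_1e^{\vartheta s}$.

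As long as $|\psi|\le\min(2,2C_1e^{\vartheta s})$, equation (\ref{liou}) gives
\begin{equation}\label{key}
\int|\psi_{\xi\eta}|\,d\eta\le Ce^{\vartheta s}\int_{|x|\le4\ell}\Big(|q|+\frac1n\Big)dy\le C\ell\,e^{\vartheta s}.
\end{equation}
Integrating from the sides $\eta=\eta_0$ and $\xi=-1$ and using Lemma \ref{approach}, we obtain
\[
|\psi-K_0|\le C(\ell/\gamma)e^{\vartheta s},\qquad
|\psi_s(\xi,\eta)-\psi_s(\xi,\eta_0)|\le C(\ell/\gamma)e^{\vartheta s}.
\]
Because $\ell/\gamma\to0$, the first estimate improves the assumed bound. By continuity both estimates hold on the whole rectangle. On $\eta=\eta_1$ the quantities $n-1$ and $h$ are $O(e^{-c\gamma})$, so Proposition \ref{survive} applies.

The uniform statement in Theorem \ref{t1} follows by contradiction, since $T$ depends only on $\eps$. This proves Theorem \ref{t1} and the first half of Theorem \ref{t2}(i).\qed

\subsection*{Model 2: reflection}

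Now $\gamma\ll\sqrt{\log a}$. We show that the foot $x_a=-\sqrt{b^{-1}\log a}$ of the barrier acts as a rigid wall. Put
\[
\hat t=\gamma(t-x_a/u),\qquad \hat x=\gamma(x-x_a),\qquad \mu=2b|x_a|/\gamma\to\infty .
\]
Then $v=\exp(\mu\hat x-b\hat x^2/\gamma^2)$. Since $E=M\gamma+o(1)$ for a distant launch,
\begin{equation}\label{resc}
n^2\phi_{\hat t\hat t}-\phi_{\hat x\hat x}+\gamma^{-2}nU'=0,\qquad
\int(n^2\phi_{\hat t}^2+\phi_{\hat x}^2)\,d\hat x\le2M+o(1).
\end{equation}

The function $\zeta(\hat x+1)K(u\hat t-\hat x)$ has residual $O(e^{\hat t/2})$ in $L^2$ for $\hat t\le0$. Let $w$ be its difference from $\phi$, and put $D^2=\int(n^2w_{\hat t}^2+w_{\hat x}^2)$. While $|w|\le1$,
\[
D'\le C\gamma^{-2}\|w\|_2+Ce^{\hat t/2},\qquad \|w\|_2'\le D .
\]
Gronwall's inequality for $D+\frac14\|w\|_2$ gives $D+\|w\|_2\le Ce^{\hat t/2}$ for $\hat t\le-C$.

By this bound and (\ref{resc}), every subsequence has a further subsequence that converges locally uniformly. On $\hat x>0$ we have $n\to\infty$. The limit is therefore independent of time there, and so it vanishes. On $\hat x<0$ we have $n\to1$, so the limit solves the free wave equation with a Dirichlet condition at $\hat x=0$. Its behaviour as $\hat t\to-\infty$ identifies it:
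\[
\phi\to K(\hat t-\hat x)-K(\hat t+\hat x)\qquad(\hat x\le0).
\]

Put $\xi_a=x_a/u-x_a$ and $\eta_a=x_a/u+x_a$. The condition $\gamma\ge(\log a)^{1/4}$ gives $-C\le\xi_a<0$. Fix $L$, and let $I=\{|\eta-\eta_a|\le L/\gamma\}$ and $\xi_*=\xi_a+(L+3)/\gamma$. For $\hat x\le-1$ we have $\gamma(y-x)\to0$. Lower semicontinuity of the Dirichlet integral thus gives
\begin{equation}\label{back}
\int_In\phi_\eta^2\,d\eta\ge\gamma\Big(\int_{-L}^LK'^2-o(1)\Big)\qquad\hbox{on }\xi=\xi_* .
\end{equation}

It remains to carry (\ref{back}) to $\xi=d$. By (\ref{liou}),
\[
(\sqrt n\,\phi_\eta)_\xi=-\tfrac12h\sqrt n\,\phi_\xi-\tfrac14n^{-1/2}U'(\phi).
\]
The strip $\xi_*\le\xi\le d$, $\eta\in I$ lies in $\hat x\le-1$. In that half-line $0\le v\le1$ and $v$ is increasing, so
\[
\int h^2dy\le\sup|v'|\le\gamma\mu e^{-\mu}+C=o(\gamma).
\]
Also $|U'|\le C(1+U^{5/6})$. H\"older's inequality and (\ref{flux}) show that $\sqrt n\,\phi_\eta$ changes by $o(\gamma)+O(\gamma^{5/6})$ along the strip, uniformly in $\eta\in I$. Hence (\ref{back}) holds on $\xi=d$ as well.

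This segment and the half-line $t=y(0)+d$, $x\ge0$ lie on one non-timelike curve. By (\ref{flux}) the energy on the half-line is at most $\gamma(M-\int_{-L}^LK'^2+o(1))$. Since $L$ is arbitrary, Theorem \ref{t2}(i) is proved.\qed

\subsection*{Model 1}

We show that the kink follows a relativistic particle. The argument adapts Jerrard's weighted energy method \cite{Je,GJ} to light rays. In this form it loses only a factor $e^{C\Lambda}$. That factor is $\gamma^{o(1)}$, because $\Lambda=O(\sqrt{\log\gamma})$ in both cases of Theorem \ref{t2}(ii).

\medskip\noindent\textbf{The trajectory.} Let $X(t)$ solve
\[
\ddot X=-\frac{n'(X)}{2\gamma^2},\qquad \dot X^2=1-\frac{n(X)}{\gamma^2},\qquad X-ut\to0\quad(t\to-\infty).
\]
Write this world line as $\xi=\Xi(\eta)$, and put $B(\eta)=1/(\gamma(1-\dot X))$. With $\lambda=n'/n$, differentiation along the line gives
\begin{equation}\label{geo}
\frac{B'}B=-\frac{\lambda(X)}2,\qquad \Xi'=\frac1{n(X)B^2},\qquad
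n(X)B=\gamma(1+\dot X),\qquad \frac{d\log(1+\dot X)}{d\Xi}=-\frac{\lambda(X)}2 .
\end{equation}

If $\liminf\gamma/\sqrt a>1$, then $\dot X\ge c$. We define $\eta_1$ by $X=2\ell$. The increase of $\Xi$ on $[\eta_0,\eta_1]$ is $\int(1-\dot X)\dot X^{-1}dX\le C(a+\ell)/\gamma^2\le C$. We fix $d$ so that $\Xi\le d+1$ on this interval.

If $\limsup\gamma/\sqrt a<1$, the particle turns back, and $X\le-c_*$ for a fixed $c_*\in(0,1]$. Given $d>0$, we define $\eta_1$ by $\Xi(\eta_1)=d+c_*$.

In both cases we work on the rectangle $-1\le\xi\le d+2$, $\eta_0\le\eta\le\eta_1$. Constants may depend on $d$. By (\ref{gauss}) and (\ref{geo}), $nB\ge\gamma e^{-C\Lambda}$ on the rectangle.

\medskip\noindent\textbf{The weighted flux.} Put
\[
\delta=\xi-\Xi(\eta)=2(X-x),\qquad \omega=\min(\Lambda^2\delta^2,1),\qquad N=1+\omega,\qquad A=\frac N{nB},
\]
and let $\alpha=A\phi_\xi^2$ and $\beta=\frac12BnU$. The equation $4\phi_{\xi\eta}=-nU'$ implies
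\begin{equation}\label{div}
\partial_\eta(\alpha+\beta)+\partial_\xi\big(B\phi_\eta^2+\tfrac12AnU\big)
=A_\eta\phi_\xi^2+\tfrac12U\big[(nA)_\xi+(nB)_\eta\big].
\end{equation}
Let $\theta=\partial_\eta\log(nB)=\frac12(\lambda(x)-\lambda(X))$. By (\ref{geo}) and $N_\eta=-\Xi'N_\xi$, the right side of (\ref{div}) equals
\begin{equation}\label{err}
(\beta-\alpha)\Big(\theta+\frac{\Xi'N_\xi}N\Big)+\beta\,\Xi'N_\xi\Big(\frac{n(X)}{n(x)}-\frac1N\Big).
\end{equation}
We have $|N_\xi|\le2\Lambda\sqrt\omega$. Where $N_\xi\ne0$, the last bracket is $O(\sqrt\omega)$. Treating $\Lambda|\delta|\le1$ and $\Lambda|\delta|\ge1$ separately, we also find
\[
|\theta|\le r(\eta)\sqrt\omega,\qquad
r(\eta)=C\int_{|x-X|\le d+3}\big(|\lambda'|+\Lambda^{-1}|\lambda''|\big)dx .
\]
Now $d\eta=2\,dX+d\Xi$, and $X$ takes each value at most twice. Hence (\ref{gauss}) gives
\begin{equation}\label{rate}
\int_{\eta_0}^{\eta_1}(r+\Lambda\Xi')\,d\eta\le C\Lambda .
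\end{equation}

With integrals taken over $-1\le\xi\le d+2$, define
\[
{\cal E}=\int(\alpha+\beta)\,d\xi,\qquad
Z=\int\Big[(\sqrt\alpha-\sqrt\beta)^2+(\sqrt N-1)|\partial_\xi W(\phi)|\Big]d\xi .
\]
Since $2\sqrt{\alpha\beta}=\sqrt N|\partial_\xi W|$, we have
\[
{\cal E}=Z+\int|\partial_\xi W|\,d\xi,\qquad \int\omega(\alpha+\beta)\,d\xi\le CZ .
\]
Also $\sqrt\omega\,|\alpha-\beta|\le(\sqrt\alpha-\sqrt\beta)^2+\omega(\alpha+\beta)$. The integral of (\ref{err}) over $\xi$ is therefore at most $C(r+\Lambda\Xi')Z$.

In a variable $s$ with $ds=\frac12nB\,d\xi$ we have ${\cal E}=\int(\frac12N\phi_s^2+U)\,ds$. Lemma \ref{approach}(a) then gives ${\cal E}(\eta_0)=M+O(\Lambda^2\gamma^{-2})$. The flux in (\ref{div}) through $\xi=d+2$ is outgoing. The flux through $\xi=-1$ is $O(e^{-c\gamma})$, by Lemma \ref{approach}(b) and $A,B\le4\gamma$. Thus
\begin{equation}\label{up}
{\cal E}(\eta)-M\le C\Lambda^2\gamma^{-2}+C\int_{\eta_0}^\eta(r+\Lambda\Xi')Z .
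\end{equation}

For a lower bound, consider the interval $\frac12\le\delta\le1$. It carries energy at most $CZ$, and its $s$-length is at least $c\gamma e^{-C\Lambda}\to\infty$. While $Z$ is small, $\phi$ is uniformly close to one vacuum on this interval. By continuity in $\eta$, this vacuum is $1$. At some point of the interval $U\le o(1)Z$, and there $W(\phi)\ge M-Z/2$. Since $\phi=O(e^{-c\gamma})$ at $\xi=-1$, we obtain
\[
{\cal E}\ge M+\tfrac12Z-Ce^{-c\gamma}.
\]
Together with (\ref{rate}), (\ref{up}) and Gronwall's inequality, this closes the continuity argument and gives
\begin{equation}\label{Z}
Z+|{\cal E}-M|\le\bar Z:=\gamma^{-2}e^{C\Lambda}\to0\qquad(\eta_0\le\eta\le\eta_1).
\end{equation}

\medskip\noindent\textbf{The two outcomes.} In the first case $nB=k(1+O(e^{-c\gamma}))$ on $\eta=\eta_1$. By Lemma \ref{rigid}, $\phi$ is within $o(1)$ of a translate of $K$ in $H^1(ds)$ on that segment. Both ends of the segment recede from the centre of this translate. We take the centre as $\xi_1$, and Proposition \ref{survive} gives transmission.

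In the second case let $\Sigma$ be the part of $\eta=\eta_1$ where $\omega\le\bar Z^{1/2}$. It lies in $\xi>d$. By (\ref{Z}), both $\int_\Sigma\alpha$ and $\int_\Sigma\beta$ tend to $M/2$. On $\Sigma$ we have $1/A=(1+o(1))\gamma(1+\dot X)$ and $1/B=\gamma(1-\dot X)$. The energy flux through $\Sigma$ is therefore
\[
\int_\Sigma\Big(\frac\alpha A+\frac\beta B\Big)d\xi=(1+o(1))M\gamma .
\]
The point $(d,\eta_1)$ has $x=X+c_*/2<0$. So $\Sigma$ and the half-line $t=d$, $x\ge0$ lie on one non-timelike curve. By (\ref{flux}) the kink is reflected. This proves Theorem \ref{t2}(ii).\qed

\section{Survival of the Outgoing Kink}

We now prove Proposition \ref{survive}. Ordinary orbital stability does not apply, because the field left behind can have a very large energy in the frame of the kink. We separate it from the kink by a moving cutoff, as Martel, Merle and Tsai do for several solitons \cite{MMT}. At each time the position of the cutoff is chosen by a maximization, in the spirit of Graf's construction in $N$-body scattering \cite{Gr}. This puts the cutoff where the field is weak and makes the errors integrable in time.

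In the moving frame the equation is $\Box\phi+U'(\phi)=f$, where $\Box=\partial_\tau^2-\partial_z^2$. Here $f=-vU'$ in model 1, and $f=2h\phi_y+(1-1/n)U'$ in model 2. The densities
\[
H=\tfrac12(\phi_\tau^2+\phi_z^2)+U,\qquad P=-\phi_\tau\phi_z,\qquad S=H-2U
\]
satisfy $H_\tau+P_z=f\phi_\tau$ and $P_\tau+S_z=-f\phi_z$.

Let $y_1$ be the optical position of the chosen event, so that $y-y_1=\gamma(z+u\tau)$. We work only in $y\ge y_1-1$. From (\ref{adm}) and $|U'|\le C(1+\phi^2)\sqrt U$ we get
\begin{equation}\label{f}
|f|\le Ce^{-c\gamma-(y-y_1)}\sqrt H .
\end{equation}
In this region the integrand of (\ref{flux}) on a line $\tau=\hbox{const}$ is $(1+o(1))\gamma(H+uP)\,dz$. Since $H+uP=u(H+P)+(1-u)H$, it follows that
\begin{equation}\label{apriori}
\int(H+P)\,dz\le M+o(1),\qquad \int H\,dz\le C\gamma^2 ,
\end{equation}
uniformly in $\tau$. Below we choose $\eps$ small, then $T$ large, and then go far enough along the sequence.

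\medskip\noindent\textbf{The field at $\tau=T$.} Apply the balance of $H$ to the triangle $\eta\ge\eta_1$, $\xi\ge-1$, $\tau\le T$. Its duration is $O(\gamma)$, so the source contributes $o(1)$. By Lemma \ref{approach}(b), the flux through $\xi=-1$ and the energy beyond that line are $o(1)$. By hypothesis, the flux through $\eta=\eta_1$ is
\[
\int_{s\le T}\Big(\tfrac12\phi_s^2+U\Big)ds=W(K(T))+o(1),
\]
and $\phi\to K(T)$ at $(\tau,z)=(T,-T)$. Identity (\ref{bog}) shows that $\phi_\tau$ and $\phi_z+\sqrt{2U}$ tend to zero in $L^2(z\ge-T)$. As in Lemma \ref{rigid}, we conclude that
\begin{equation}\label{start}
(\phi,\phi_\tau)(T,z)\to(K(-z),0)\quad\hbox{in }(H^1\times L^2)(z\ge-T).
\end{equation}

\medskip\noindent\textbf{An upper bound for a moment.} In the wedge $z\ge-(1-\eps)\tau$, $\tau\ge T$, we have $y-y_1\ge\tau+|z|$ for large $\gamma$. By (\ref{f}) and (\ref{apriori}), every integral below that contains $f$ is $O(e^{-c\gamma-\tau/2})$. Put
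\[
F(\tau)=\int\big(z+(1-\eps)\tau\big)_+H\,dz-F_0,\qquad F_0=\int(z-T)_+H(T,z)\,dz .
\]
The constant $F_0$ is finite by Lemma \ref{approach}(b). After its subtraction, $F(T)$ involves only a bounded weight, so (\ref{start}) applies to it. By (\ref{apriori}), $F'\le M+o(1)$. Hence
\begin{equation}\label{F}
F(\tau)\le(M+\eps)\tau\qquad(\tau\ge T).
\end{equation}

\medskip\noindent\textbf{A virial identity.} Let $\chi$ be smooth and convex, with $\chi(r)=r_+$ for $|r|\ge1$. For a velocity $\sigma$ with $|\sigma+\frac23|\le2\eps$, put
\[
R=\sqrt\tau,\qquad r=\frac{z-\sigma\tau}R,\qquad m=R\chi(r),\qquad E_\sigma=\int_{|r|\le1}H\,dz .
\]
Let $\Theta$ be smooth and compactly supported, with $\Theta(\phi)=\frac14(\phi-\phi_*)^2$ near each vacuum $\phi_*$. Define $I_\sigma=\int mH\,dz-F_0$, $Q_\sigma=\int m_{zz}\Theta(\phi)\,dz$ and
\[
g_\sigma(\tau)=I_\sigma-(1-\sigma^2)Q_\sigma+\int_\tau^\infty\!\!\int mf\phi_\tau\,dz\,d\tau'-\eps^{-2}\big(\sigma+\tfrac23\big)^2\tau .
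\]
The second and third terms are bounded. With $J_\sigma=\int(m_\tau H+m_zP)\,dz$ we have
\[
g_\sigma'=J_\sigma-(1-\sigma^2)Q_\sigma'-\eps^{-2}\big(\sigma+\tfrac23\big)^2 .
\]
Up to terms containing $f$, $J_\sigma'=\int(m_{\tau\tau}H+2m_{\tau z}P+m_{zz}S)\,dz$. With $\tilde\sigma=\sigma+rR'$,
\[
m_{zz}=\chi''/R,\qquad m_{\tau z}=-\tilde\sigma m_{zz},\qquad m_{\tau\tau}=\tilde\sigma^2m_{zz}+R''(\chi-r\chi').
\]
All three vanish for $|r|\ge1$. In terms of ${\cal L}=\frac12(\phi_\tau^2-\phi_z^2)-U$,
\[
S-2\sigma P+\sigma^2H=(\phi_z+\sigma\phi_\tau)^2+(1-\sigma^2){\cal L}.
\]
Since $|\Theta(\phi)|+|\partial_\tau\Theta(\phi)|\le CH$, we also have $Q_\sigma''=\int m_{zz}\Box\Theta(\phi)\,dz+O(E_\sigma/\tau)$. Therefore
\[
g_\sigma''\ge(1-\sigma^2)\int m_{zz}\big({\cal L}-\Box\Theta(\phi)\big)dz-CE_\sigma/\tau-e^{-\tau/2}.
\]
If $E_\sigma$ is small, $\phi$ stays within $CE_\sigma^{1/2}$ of one vacuum on $|r|\le1$. There ${\cal L}-\Box\Theta(\phi)=\Theta'U'-U-\Theta'f$, and $\Theta'U'-U$ vanishes to third order at the vacuum. So, whenever $E_\sigma$ is small,
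\begin{equation}\label{vir}
g_\sigma''\ge-CE_\sigma^{3/2}\tau^{-1/2}-CE_\sigma\tau^{-1}-Ce^{-\tau/2}.
\end{equation}

\medskip\noindent\textbf{The choice of the cutoff.} Let $G(\tau)=\max_\sigma g_\sigma(\tau)$. By (\ref{start}), both $g_\sigma(T)/T$ and $g_\sigma'(T)$ are within $\eps$ of $-\sigma M-\eps^{-2}(\sigma+\frac23)^2$, uniformly in $\sigma$. Hence $G(T)/T$ and the lower right derivative of $G$ at $T$ are at least $\frac23M-3\eps$.

Consider a time at which $G>0$, and let $\sigma$ be a maximizer. Since $I_\sigma\le F$, the bound (\ref{F}) forces $|\sigma+\frac23|\le\eps$. The values $\sigma\pm4/R$ are thus allowed, and the second difference of $g$ over these three values is nonpositive. The second difference of $m$ is
\[
R\,[\chi(r+4)+\chi(r-4)-2\chi(r)].
\]
It is nonnegative, and it is at least $R$ for $|r|\le1$. The last term of $g_\sigma$ contributes $-32\eps^{-2}$. Hence $E_\sigma\le C\eps^{-2}\tau^{-1/2}$, and (\ref{vir}) gives
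\[
g_\sigma''(\tau)\ge-C_\eps\tau^{-5/4}\qquad\hbox{at every maximizer }\sigma.
\]

Let $p''=2C_\eps\tau^{-5/4}$ and $p(T)=p'(T)=0$. Then $G+p$ is convex on any interval where $G>0$. Otherwise $G+p$ minus an affine function would have an interior local maximum. At that time $g_\sigma+p$ minus the same function would also have a local maximum, for a maximizer $\sigma$. This is impossible, because its second derivative is positive.

For large $T$ we have $p\le8C_\eps T^{-1/4}\tau\le\eps\tau$. It follows that $G$ stays positive and
\begin{equation}\label{G}
G(\tau)\ge\big(\tfrac23M-4\eps\big)\tau\qquad\hbox{for all }\tau\ge T.
\end{equation}
At a maximizer, (\ref{F}) and (\ref{G}) give $F-I_\sigma\le(\frac13M+C\eps)\tau$. The weight of $H$ in $F-I_\sigma$ is nonnegative. On $z\ge-\tau/2$ it equals $(1-\eps+\sigma)\tau\ge(\frac13-2\eps)\tau$. Thus
\begin{equation}\label{final}
\int_{z\ge-\tau/2}H\,dz\le M+C\eps\qquad\hbox{for all }\tau\ge T.
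\end{equation}

\medskip\noindent\textbf{End of the proof.} Fix a small constant $\eps_0$. Consider the maximal time interval, starting at $T$, on which the norm in (\ref{trans}) is at most $\eps_0$ for some $|Y|\le\tau/4$. It is nonempty by (\ref{start}).

During this interval $\phi$ is close to $1$ on $-\tau/2\le z\le-\tau/3$. By (\ref{final}), $|\phi-1|\le C\tau^{-1/2}$ at some point there. Identity (\ref{bog}), Lemma \ref{rigid} and (\ref{final}) then bound the norm in (\ref{trans}) by a number $\eps'$, which tends to zero as $\eps\to0$ and $T\to\infty$.

In particular $\|\phi_\tau\|_2\le\eps'$. So the field changes by at most $\eps'$ in $L^2$ in a unit of time, and the centre moves by at most $C\eps'$. With (\ref{start}) this gives $|Y(\tau)|\le C\eps'\tau$. Both assumed bounds are improved, so the interval is $[T,\infty)$. Renaming $\eps$ proves Proposition \ref{survive}.\qed

\section{Conclusion}

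The two models assign the same energy to every static field, but they respond very differently to a high barrier. In model 1 the kink moves as a particle of mass $M\sqrt{n(x)}$, and it needs $\gamma\sim\sqrt a$ to cross a Gaussian of height $a$. In model 2 its front crosses as a small wave and regains its amplitude on the far side. The velocity needed is controlled by the width of the barrier and by the variation of its impedance, through (\ref{adm}). For the Gaussian this gives a threshold of order $\sqrt{\log a}$, and for the barriers (\ref{lor}) it stays bounded. The similarity of the models seen in \cite{SJ} at moderate heights, and its explanation by an effective mass, do not extend to high barriers.

The transmission statements hold for all time. The reflection statements exclude transmission with any bounded delay, in the ranges of $\gamma$ given in Theorem \ref{t2}. They do not exclude a leak at much later times. It remains open to follow the reflected field for all time, and to describe the crossover $\gamma\asymp\sqrt{\log a}$ in model 2.

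\begin{thebibliography}{99}
\bibitem{SJ} D. Saadatmand and K. Javidan, Soliton-potential interaction in the nonlinear Klein-Gordon model, arXiv:1107.1340.
\bibitem{Ka2} G. K\"albermann, A model for soliton trapping in a well, Chaos Solitons Fractals 12 (2001) 2381.
\bibitem{Ja} K. Javidan, Interaction of topological solitons with defects: using a nontrivial metric, J. Phys. A 39 (2006) 10565.
\bibitem{KFV} Yu. S. Kivshar, Z. Fei and L. V\'azquez, Resonant soliton-impurity interactions, Phys. Rev. Lett. 67 (1991) 1177.
\bibitem{AZ} J. H. Al-Alawi and W. J. Zakrzewski, Scattering of topological solitons on barriers and holes in two $\lambda\phi^4$ models, J. Phys. A 40 (2007) 11319.
\bibitem{SJ2} D. Saadatmand and K. Javidan, Collective-coordinate analysis of inhomogeneous nonlinear Klein-Gordon field theory, Braz. J. Phys. 43 (2013) 48.
\bibitem{GDK} J. Gatlik, T. Dobrowolski and P. G. Kevrekidis, Kink-inhomogeneity interaction in the sine-Gordon model, arXiv:2305.08220.
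\bibitem{Ka1} G. K\"albermann, Soliton tunneling, arXiv:hep-th/9704208.
\bibitem{GBG} J. A. Gonz\'alez, A. Bellor\'{\i}n and L. E. Guerrero, Soliton tunneling with sub-barrier kinetic energies, arXiv:patt-sol/9905003.
\bibitem{GGS} O. M. L. Gomide, M. Guardia and T. M. Seara, Critical velocity in kink-defect interaction models: rigorous results, arXiv:1811.03699.
\bibitem{AS} M. Alammari and S. Snelson, Linear and orbital stability analysis for solitary-wave solutions of variable-coefficient scalar field equations, arXiv:2102.07347.
\bibitem{St} D. M. A. Stuart, The geodesic hypothesis and non-topological solitons on pseudo-Riemannian manifolds, Ann. Sci. \'Ecole Norm. Sup. 37 (2004) 312.
\bibitem{Je} R. L. Jerrard, Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space, arXiv:0909.3548.
\bibitem{GJ} B. Galv\~ao-Sousa and R. L. Jerrard, Accelerating fronts in semilinear wave equations, arXiv:1301.5609.
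\bibitem{HMZ} J. Holmer, J. Marzuola and M. Zworski, Fast soliton scattering by delta impurities, Commun. Math. Phys. 274 (2007) 187.
\bibitem{HM} C. C. Hogan and J. Murphy, Transmission of fast solitons for the NLS with an external potential, arXiv:2310.06769.
\bibitem{Bo} E. B. Bogomolny, The stability of classical solutions, Sov. J. Nucl. Phys. 24 (1976) 449.
\bibitem{HPW} D. B. Henry, J. F. Perez and W. F. Wreszinski, Stability theory for solitary-wave solutions of scalar field equations, Commun. Math. Phys. 85 (1982) 351.
\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations, Duke Math. J. 133 (2006) 405.
\bibitem{Gr} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Commun. Math. Phys. 132 (1990) 73.
\end{thebibliography}

\end{document}
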